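# Scaling limits of reaction networks on growing systems of compartments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the averaging theorems of Pfaffelhuber and Popovic for multi-scale reaction networks from a fixed set of compartments to growing systems of arbitrary geometry, and to all scalings of the movement. In a bimolecular network, a species can be replaced by its spatial equilibrium once an integrated mixing time of its movement is short compared with its own turnover time. This condition is sharp for every abundance and every speed. For single-scale networks of discrete species we give a necessary and sufficient condition. At the threshold we identify the limit of homogeneous binary two-scale networks, which has new rate constants and new reactions. We also correct one case of the earlier theorem with conserved quantities.

## 1. Introduction

Stochastic models of spatial chemistry often divide a cell into compartments. Molecules react within a compartment and jump between compartments. When the jumps are fast, one hopes to describe the total amounts of the species by a model without space.

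Pfaffelhuber and Popovic (2015), cited below as [PP], proved such a reduction for networks with two reaction time scales, building on Kurtz (1992) and Kang and Kurtz (2013). Their main results, Theorems 3.13 and 3.23, concern a fixed set of compartments. Fast reactions have speed $N$, and fast and slow species move at speeds $N^{\eta_f}$ and $N^{\eta_s}$, with $\eta_f,\eta_s$ positive and different from 1. Movement enters the limit only through equilibria. Fast movement on a fixed set of compartments is also studied by Smith and Grima (2016). Other spatial limits retain space in the limiting object [Popovic and Véber (2023), Debussche and Huguet (2026)].

When the number of compartments grows, two molecules may need much longer to meet than to forget their starting points. This is known to matter for a single reacting pair [Hellander, Hellander and Petzold (2012)] and for coalescing random walks [Oliveira (2013)]. In physical chemistry it leads to reduced rate constants [Collins and Kimball (1949)] and to altered reaction schemes [Gopich and Szabo (2013)].

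In this paper we determine how fast movement has to be for the reduction of [PP] to survive in a growing system, and what replaces it at the threshold. The compartments and the movement generators may depend on $N$ in any way, and the initial arrangement of the molecules is arbitrary.

### 1.1. Outline of results

Section 2 contains the model, an averaging lemma and two lemmas which remove positions from reaction rates. The main result is Theorem 3.2. For fixed compartments it covers all real, species-dependent movement exponents (Corollary 3.3), and it shows that Theorem 3.23 of [PP] needs a correction (Example 3.4). Corollary 3.5 expresses the hypothesis in geometric terms. Proposition 3.7 and Theorem 3.8 show that it is sharp. Theorem 3.10 gives the limit at the threshold.

**Remark 1.1 (Notation).** The index $N$ is often suppressed. Constants $C$ may depend on a time horizon $T$, on cutoffs and on test functions, but not on $N$. Convergence of processes refers to the Skorohod topology.

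## 2. Chemical reactions in a growing system of compartments

### 2.1. The Markov chain model and the rescaled system

Fix finite sets $\mathcal I$ of *types* and $\mathcal K$ of reactions. Molecules of type $i$ move independently on a finite set $\mathcal D_i^N$ of compartments, with generator $Q_i^N$ and stationary law $\pi_i^N$. Let $U_i^N$ be their number multiplied by $N^{-\alpha_i}$, where $\alpha_i\ge0$. The type is *discrete* if $\alpha_i=0$ and *continuous* otherwise. The state space $E$ of $U^N$ has a factor $\mathbb Z_+$ for each discrete type and $\mathbb R_+$ for each continuous type.

Reaction $k$ has a reactant vector $\nu_k$, a net change $\zeta_k$ and an exponent $\beta_k\in\mathbb R$. Its order is $\sum_i\nu_{ik}$. A *$k$-group* is an ordered list of distinct molecules, $\nu_{ik}$ of them of type $i$, with the types in a fixed order. For a function $v$ of the positions of a $k$-group, put
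$$\langle v\rangle=N^{-\alpha\cdot\nu_k}\sum_{k\text{-groups}}v(\text{positions}).$$
A group at positions $z$ fires at rate $N^{\beta_k-\alpha\cdot\nu_k}h_k^N(U^N)w_k^N(z)$, where $h_k^N,w_k^N\ge0$. The total rate of reaction $k$ is therefore $N^{\beta_k}\Lambda_k$, with
$$\Lambda_k=h_k^N(U^N)\langle w_k^N\rangle .$$

A firing removes $\zeta_{ik}^-$ and adds $\zeta_{ik}^+$ molecules of type $i$, by a possibly random rule depending only on the group and its positions. All other molecules stay in place. The removed molecules belong to the group. For types with a single compartment we drop this last requirement, provided the rate vanishes when the removal is impossible.

Let $Q_k$ be the generator of the free motion of a $k$-group, and let $\bar\kappa_k^N$ be the mean of $w_k^N$ under the product of the laws $\pi_i^N$.

**Assumption 2.1 (Dynamics of the scaled network).**

(i) The chain does not explode.

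(ii) $\bar\kappa_k^N\to\bar\kappa_k<\infty$, and $h_k^N$ converges locally uniformly to a continuous function $h_k$.

(iii) For every $T$,
$$\lim_{K\to\infty}\limsup_{N\to\infty}\mathbb E\int_0^T\Big(1+\sum_k\Lambda_k\Big)1_{\{|U^N|>K\}}\,dt=0 .$$

Condition (iii) takes the place of Assumption 2.6(iii) of [PP]. It is trivial when the totals are bounded. The averaged rates are
$$\lambda_k(u)=\bar\kappa_kh_k(u)M_k(u),\qquad M_k(u)=\prod_{\alpha_i=0}\nu_{ik}!\binom{u_i}{\nu_{ik}}\prod_{\alpha_i>0}u_i^{\nu_{ik}} .$$
Note that $\langle1\rangle-M_k(U^N)\to0$ uniformly for bounded $U^N$. We write $\mathcal J_N=\mathbb E\int_0^T\sum_k\Lambda_k\,dt$.

**Remark 2.2 (Descriptions of space).**

(a) Let the types be the species, all moving on $\mathcal D^N$ with a common stationary law $\pi$, which gives the volumes of the compartments. Mass action kinetics of order $r\ge1$ is $h_k=1$ and $w_k(d,\dots,d)=\kappa_k(d)\pi(d)^{1-r}$, with $w_k=0$ off the diagonal.

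(b) Let the types be the pairs (species, compartment) for a fixed set of compartments. Take $\nu_k=0$, $w_k=1$ and arbitrary rate functions $h_k$. Regard a jump of species $i$ as a reaction with exponent $\alpha_i+\eta_i$. This is the model of [PP].

(c) More generally, a type can be a species in one of finitely many regions, each made of a growing number of compartments. Jumps between regions are then first-order reactions.

### 2.2. Time scales and averaging

Let $\zeta_k^\alpha$ be $\zeta_k$ with the coordinates having $\alpha_i\ne\alpha$ set to zero. For $\gamma\ge0$, let $\Pi_\gamma$ be the orthogonal projection whose kernel is spanned by the $\zeta_k^\alpha$ with $\beta_k-\alpha>\gamma$. Thus $\Pi_\gamma U^N$ collects the linear combinations which change at speed at most $N^\gamma$. Put
$$\mathcal G=\{\beta_k-\alpha_i:\zeta_{ik}\ne0\}\cap(0,\infty),\qquad \gamma^*=\max(\mathcal G\cup\{0\}),\qquad S^N=\Pi_0U^N .$$
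In the situation of [PP], $S^N$ records the sums over compartments of the slow species and of the conserved quantities.

For $f\in C_c^1(\mathbb R^{\mathcal I})$, write $f_\gamma=f\circ\Pi_\gamma$ and
$$B_{\gamma,k}f(u)=1_{\{\beta_k=\gamma\}}\big(f_\gamma(u+\zeta_k^0)-f_\gamma(u)\big)+1_{\{\beta_k>\gamma\}}\,\zeta_k^{\beta_k-\gamma}\cdot\nabla f_\gamma(u).$$
Since $\Pi_\gamma\zeta_k^\alpha=0$ for $\alpha<\beta_k-\gamma$, Taylor's formula gives, uniformly in $u$,
$$N^{\beta_k-\gamma}\Big(f_\gamma\big(u+\textstyle\sum_\alpha N^{-\alpha}\zeta_k^\alpha\big)-f_\gamma(u)\Big)\longrightarrow B_{\gamma,k}f(u).\tag{2.1}$$

Set $A_\gamma=\sum_k\lambda_kB_{\gamma,k}$. An *equilibrium* is a probability measure $\mu$ on $E$ which integrates every $\lambda_k$ and satisfies $\int A_\gamma f\,d\mu=0$ for all $\gamma\in\mathcal G$ and $f\in C_c^1$.

**Assumption 2.3 (Dynamics of the limit).** The processes $S^N$ take values in a closed set $E_0$, and $S^N(0)\Rightarrow S(0)$. In addition:

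(i) There is a probability kernel $(\mu_s)_{s\in E_0}$ such that every equilibrium carried by $\{\Pi_0u=s\}$ equals $\mu_s$.

(ii) The martingale problem for $\bar Af(s)=\int A_0f\,d\mu_s$, $f\in C_c^1$, with initial value $S(0)$, has at most one càdlàg solution $S$.

With $\bar\lambda_k(s)=\int\lambda_k\,d\mu_s$ and independent Poisson processes $Y_k$, this is the martingale problem for
$$S(t)=S(0)+\sum_{\beta_k=0}\Pi_0\zeta_k^0\,Y_k\Big(\int_0^t\bar\lambda_k(S)\,dr\Big)+\sum_{\beta_k>0}\Pi_0\zeta_k^{\beta_k}\int_0^t\bar\lambda_k(S)\,dr .\tag{2.2}$$

The next lemma is the occupation measure argument of Kurtz (1992), in a form that does not require $U^N$ to be Markov. Given $t_0<t_1$ and $[0,1]$-valued functions $\Xi^N$ of the path of $U^N$ on $[0,t_0]$, define measures on $E$ by
$$m^N=\mathbb E\Big[\Xi^N\int_{t_0}^{t_1}\delta_{U^N(t)}\,dt\Big],\qquad F_k^N=\mathbb E\Big[\Xi^N\int_{t_0}^{t_1}\Lambda_k\,\delta_{U^N(t)}\,dt\Big].$$

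**Lemma 2.4 (Averaging).** *Let Assumptions 2.1 and 2.3 hold. Suppose that:*

(A) *For all $k,K,T$, with $\sigma$ ranging over the stopping times of $U^N$ bounded by $T$,*
$$\lim_{\varepsilon\to0}\limsup_N\sup_\sigma\mathbb E\int_\sigma^{\sigma+\varepsilon}\Lambda_k1_{\{|U^N|\le K\}}\,dt=0 .$$

(B) *For every subsequential weak limit $(m,(F_k))$ of such measures, $\lambda_k\in L^1(m)$ and*
$$\sum_k\int B_{\gamma,k}f\,dF_k=\int A_\gamma f\,dm,\qquad\gamma\in\mathcal G\cup\{0\},\ f\in C_c^1 .$$

*Then $S^N\Rightarrow S$. The same holds if, in Assumption 2.3 and in (B), the $A_\gamma$ are replaced by other linear operators with $|A_\gamma f|\le C\|f\|_{C^1}\sum_k\lambda_k$.*

*Proof.* By (A) and Assumption 2.1(iii), $\limsup\mathcal J_N<\infty$, and the measures $m^N,F_k^N$ are tight. Reaction $k$ changes $S^N$ by at most $C\min(1,N^{-\beta_k})$. Hence the expected variation of $S^N$ on $[\sigma,\sigma+\varepsilon]$ is at most $C\,\mathbb E\int_\sigma^{\sigma+\varepsilon}\sum_k\Lambda_k\,dt$. The criterion of Aldous (1978) shows that $S^N$ is tight. The occupation measures $\Gamma^N=\delta_{U^N(t)}(du)\,dt$ are tight by Assumption 2.1(iii).

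Let $(S,\Gamma)$ be a limit point. Then $\Gamma=\Gamma_t(du)\,dt$, where for almost every $t$ the probability measure $\Gamma_t$ is carried by $\{\Pi_0u=S(t)\}$. Take $t_0,t_1$ outside the countable set of fixed discontinuities of $S$. Let $\Xi^N=\Xi(S^N,\Gamma^N)$, for a $[0,1]$-valued functional $\Xi$ of the past up to $t_0$ which is almost surely continuous at $(S,\Gamma)$. Then $m=\mathbb E[\Xi\,\Gamma(\cdot\times[t_0,t_1])]$.

Apply Dynkin's formula to $N^{-\gamma}f_\gamma(U^N)$. By (2.1) and (B),
$$\mathbb E\Big[\Xi\int_{t_0}^{t_1}\!\!\int A_\gamma f\,d\Gamma_t\,dt\Big]=\begin{cases}0,&\gamma\in\mathcal G,\\ \mathbb E\big[\Xi\,(f(S(t_1))-f(S(t_0)))\big],&\gamma=0.\end{cases}$$
The choice $\Xi=1$ in (B) supplies the necessary integrability.

For $\gamma\in\mathcal G$, the process $\int_0^\cdot\int A_\gamma f\,d\Gamma_t\,dt$ is thus a continuous martingale of finite variation, so it vanishes. Using a countable $C^1$-dense set of functions $f$, we see that $\Gamma_t$ is an equilibrium for almost every $t$. Hence $\Gamma_t=\mu_{S(t)}$. The case $\gamma=0$ now says that $S$ solves the martingale problem for $\bar A$. ∎

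### 2.3. Removing positions from the rates

Put $a=N^{\gamma^*}$. For a function $v$ on the positions of a $k$-group, with stationary mean $\bar v$, define
$$\delta^N(v)=\big\|a(a-Q_k)^{-1}v-\bar v\big\|_\infty .$$
This is the largest error in the expectation of $v$ after free motion for an exponential time of mean $1/a$. The first lemma uses a perturbed test function, as in Enger and Pfaffelhuber (2021).

**Lemma 2.5 (Mixing of a group).** *Let $g\in C_c^1$, let $\sigma\le\sigma'\le T$ be stopping times, and let $\Xi\in[0,1]$ be measurable at time $\sigma$. Then*
$$\Big|\mathbb E\Big[\Xi\int_\sigma^{\sigma'}g(U^N)\langle v-\bar v\rangle\,dt\Big]\Big|\le C\,\delta^N(v)(1+\mathcal J_N).$$

*Proof.* Let $\varphi=a(a-Q_k)^{-1}(v-\bar v)$ and $\Phi=g(U^N)\langle\varphi\rangle$, so that $|\Phi|\le C\delta^N(v)$. Write $L$ for the full generator and $L_{\rm r}$ for its reaction part. Movement does not change $U^N$, and $v-\bar v=\varphi-Q_k\varphi/a$. Therefore
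$$g(U^N)\langle v-\bar v\rangle=\Phi-a^{-1}L\Phi+a^{-1}L_{\rm r}\Phi .\tag{2.3}$$
Adding or removing a molecule of type $i$ changes $\Phi$ by at most $C\delta^N(v)N^{-\alpha_i}$. Also $N^{\beta_l-\alpha_i}\le a$ whenever $\zeta_{il}\neq0$. Hence $|L_{\rm r}\Phi|\le Ca\,\delta^N(v)\sum_l\Lambda_l$. Integrate (2.3) and apply Dynkin's formula to the middle term. ∎

Lemma 2.5 compares movement with the fastest scale of the whole network. The second lemma compares it with the scale of a single type. For $\pi_i>0$, put
$$H_i(t)=\max_{d,d'}\Big|\frac{e^{tQ_i}(d,d')}{\pi_i(d')}-1\Big|,\qquad\mathcal T_i=\int_0^\infty H_i(t)\,dt .$$
The function $H_i$ is nonincreasing, so $H_i(t)\le\mathcal T_i/t$. The *turnover rate* $a_i$ is the maximum of 1 and of the numbers $N^{\beta_k-\alpha_i}$ with $\nu_{ik}\ne0$ or $\zeta_{ik}\ne0$.

**Definition 2.6 (Background types).** Type $i$ is a *background type* if $a_i\mathcal T_i\to0$, its molecules are removed only as members of a group, and every reaction with $\nu_{ik}>0$ has the following properties. Its order is at most two, $h_k^N=1$, and the $\pi_i$-average of $w_k$ over the position of a reactant of type $i$ is bounded, uniformly in $N$ and in the position of the other reactant.

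Whenever background types are used, we assume that
$$\sup_N\sup_{t\le T}\mathbb E|U^N(t)|^2<\infty\quad\text{for all }T.\tag{2.4}$$

We use the following construction, which resembles conditioning on all points but one in a Gibbs point process. Let $b$ be a molecule present at a stopping time $\sigma$, removable only as a member of a group, and let $Z$ be its free path after $\sigma$. Let $W$ be the evolution of all other molecules when groups containing $b$ are forbidden to fire, with $b$ still counted in the totals. Given the past, $W$ and $Z$ are independent.

The true system can be built to agree with $(W,Z)$ until $b$ first reacts. If $r(t)$ is the total rate of the groups containing $b$, then
$$\mathbb P(b\text{ does not react in }(\sigma,t]\mid W,Z)=e^{-R},\qquad R=\int_\sigma^tr(t')\,dt'.\tag{2.5}$$
Should $W$ explode, $b$ has reacted before then, and we set functionals of $W$ to zero afterwards.

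Given $\tau>0$, call a molecule *young* at time $t$ if $t<\tau$, or if it was created by or took part in a firing during the preceding time $\tau$. Otherwise call it *old*.

**Lemma 2.7 (Background types are in equilibrium).** *Let $i$ be a background type. Let $v\ge0$ be a function of the positions of one molecule of type $i$ and at most one further molecule. Suppose that its $\pi_i$-average $v'$ over the first position is bounded uniformly in $N$. Let $G_t\in[0,1]$ be a measurable functional of the path of $U^N$ up to time $t$, vanishing when $|U^N(t)|>K$. Then*
$$\Big|\mathbb E\int_0^TG_t\,\langle v-v'\rangle\,dt\Big|\le\varepsilon_N(1+\mathcal J_N),$$
*where $\varepsilon_N\to0$ does not depend on $G$.*

*Proof.* Write $\langle v\rangle=N^{-\alpha_i}\sum_bV_b(x_b)$, where $b$ runs over the molecules of type $i$ and $x_b$ is the position of $b$. The function $V_b$ is determined by the other molecules. Its $\pi_i$-mean $V_b'$ is at most $C$ when $|U^N|\le K$.

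*Young molecules.* Apply the construction above at time 0 and whenever $b$ is created or takes part in a firing. A time $t$ later, the law of $Z$ given $W$ is at most $(1+H_i(t))\pi_i$. The expected number of these starting times, over all $b$, is at most $CN^{\alpha_i}(1+a_i\mathcal J_N)$. So for every $\tau>0$,
$$\mathbb E\int_0^T1_{\{|U^N|\le K\}}N^{-\alpha_i}\sum_{b\text{ young}}V_b(x_b)\,dt\le C(\tau+\mathcal T_i)(1+a_i\mathcal J_N).\tag{2.6}$$
The same bound holds with $V_b'$ in place of $V_b(x_b)$. Choose $\tau$ so that $a_i\tau\to0$ and $\mathcal T_i/\tau\to0$.

*Old molecules.* Fix $t\ge\tau$ and a molecule $b$ present at $\sigma=t-\tau$. By (2.5), its contribution is the expectation of $G_t\,\mathbb E_Z[(V_b(Z_t)-V_b')e^{-R}]$, where $\mathbb E_Z$ averages over $Z$ with $W$ fixed.

The $\pi_i$-mean of $r(t')$ over the position of $b$ is at most $Ca_i(1+|U^N(t')|)$. The Markov property of $Z$ gives, when $G_t\neq0$,
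$$\mathbb E_Z\big[(V_b(Z_t)+V_b')\,r(t')\big]\le Ca_i\big(1+H_i(t'-\sigma)\big)\big(1+H_i(t-t')\big)\big(1+|U^N(t')|\big).$$
One of $t'-\sigma$ and $t-t'$ is at least $\tau/2$, and $H_i(\tau/2)\le1$ for large $N$. Since $1-e^{-R}\le R\wedge1$, we obtain
$$\big|\mathbb E_Z[(V_b(Z_t)-V_b')e^{-R}]\big|\le C\big(H_i(\tau)+\mathcal A_t\wedge1\big),$$
where
$$\mathcal A_t=a_i\int_{t-\tau}^t\big(1+H_i(t'-t+\tau)+H_i(t-t')\big)\big(1+|U^N(t')|\big)\,dt' .$$

Here $\mathcal A_t$ is computed from $W$. Computing it from the true system instead changes the expectation by at most $C\,\mathbb P(b\text{ reacts in }(\sigma,t])$. Summing over $b$ and integrating over $t$ bounds the contribution of the old molecules by
$$C\int_\tau^T\mathbb E\big[U_i^N(t-\tau)\big(H_i(\tau)+\mathcal A_t\wedge1\big)\big]\,dt+C\tau a_i\mathcal J_N .$$
By (2.4), $\int_\tau^T\mathbb E\mathcal A_t\,dt\le Ca_i(\tau+2\mathcal T_i)\to0$. The first term therefore tends to zero, by (2.4) and the Cauchy–Schwarz inequality. ∎

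## 3. Scaling limits

### 3.1. Spatial multi-scale systems

**Assumption 3.1 (Mixing).** There is a set $\mathcal B$ of background types, possibly empty, with the following property. If $\tilde w_k$ is $w_k$ averaged over the positions of all reactants with types in $\mathcal B$, then $\delta^N(\tilde w_k)\to0$ for every $k$. If $\mathcal B\ne\emptyset$, then (2.4) holds.

**Theorem 3.2 (Multi-scale networks on arbitrary compartment systems).** *Under Assumptions 2.1, 2.3 and 3.1, $S^N$ converges weakly to the process $S$ of (2.2), whatever the initial positions of the molecules.*

*Proof.* Let $g\in C_c^1$ with $0\le g\le1$, and let $\sigma\le\sigma'\le T$ be stopping times of $U^N$. Let $\Xi\in[0,1]$ depend on the path of $U^N$ up to $\sigma$. Apply Lemma 2.7 once for each reactant in $\mathcal B$, and then Lemma 2.5 to $\tilde w_k$. Uniformly in $\sigma,\sigma',\Xi$,
$$\mathbb E\Big[\Xi\int_\sigma^{\sigma'}g(U^N)\big(\langle w_k\rangle-\bar\kappa_kM_k(U^N)\big)\,dt\Big]=o(1)(1+\mathcal J_N).\tag{3.1}$$

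For each $N$, only finitely many configurations have $|U^N|\le K$. By Assumption 2.1(iii), $\mathcal J_N$ is therefore finite for large $N$. Take $g=1$ on a large ball. Then (3.1) and Assumption 2.1(iii) give $\mathcal J_N\le C+o(1)\mathcal J_N$. So $\mathcal J_N$ is eventually bounded and the right side of (3.1) is $o(1)$.

This proves condition (A) of Lemma 2.4. Approximating $gh_k$ uniformly by $C_c^1$ functions, we also get $F_k=\lambda_km$, which proves (B). ∎

**Corollary 3.3 (Fixed compartments, all movement exponents).** *In the model of Remark 2.2(b), Assumptions 2.1 and 2.3 imply $S^N\Rightarrow S$ for every choice of real exponents $\eta_i$, with or without conserved quantities.*

*Proof.* Every $w_k$ is constant, so Assumption 3.1 holds with $\mathcal B=\emptyset$. ∎

The equilibrium can be computed one scale at a time. List $\mathcal G$ as $\gamma_1>\dots>\gamma_n$ and put $\gamma_{n+1}=0$. Functions of $\Pi_{\gamma_{j+1}}u$ factor out of $A_{\gamma_j}$. So under an equilibrium, the law of $\Pi_{\gamma_j}u$ given $\Pi_{\gamma_{j+1}}u$ is stationary for the dynamics on scale $\gamma_j$, with rates averaged over the conditional laws already found. Uniqueness at each step implies Assumption 2.3(i).

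These are the hypotheses of [PP], with stationarity and well-posedness expressed through generators, and with their moment condition applied also to the movement reactions. We recover their Theorems 3.7 and 3.13. We also recover their Theorem 3.23, except when $\eta_f\le\eta_s<1$. If $\eta_i=1$, the movement of species $i$ becomes part of the fast generator $A_1$. If $\eta_i\le0$ for a slow species, its spatial distribution remains part of $S$.

**Example 3.4 (The order of the movement scales matters).** Theorem 3.23 of [PP] gives one formula for all $\eta_f,\eta_s<1$, in which conserved quantities equilibrate while the slow species stand still. This formula can fail when $\eta_f\le\eta_s$.

Take two compartments, one slow molecule $G$, and one enzyme with fast states $E$ and $F$. In each compartment, the reactions
$$G+E\to G+F,\qquad F\to E,\qquad F\to F+P$$
have rate constant $N$, and $G$ decays at rate 1. Let $\alpha_P=1$. The species $G$ and $P$ jump at rate $N^{\eta_s}$, $E$ at rate $N^{\eta_f}$ and $F$ at rate $3N^{\eta_f}$, where $0<\eta_f,\eta_s<1$.

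On scale $N$, the enzyme is in state $F$ with probability $1/2$ if it shares a compartment with $G$, and with probability 0 otherwise. The two molecules therefore separate at averaged rate $N^{\eta_s}+2N^{\eta_f}$ and reunite at rate $N^{\eta_s}+N^{\eta_f}$. By Corollary 3.3, as long as $G$ is present the limit produces $P$ at rate
$$\tfrac16\ \text{ if }\eta_f>\eta_s,\qquad\tfrac15\ \text{ if }\eta_f=\eta_s,\qquad\tfrac14\ \text{ if }\eta_f<\eta_s .$$
The formula of [PP] gives $1/6$ in all three cases.

**Corollary 3.5 (Mass action kinetics).** *In the model of Remark 2.2(a), let the $\kappa_k(d)$ be uniformly bounded.*

(i) *Suppose that all reactions have order at most two and that (2.4) holds. Then Assumption 3.1 follows from these two conditions:*

- *Every second-order reaction has a reactant with $a_i\mathcal T_i\to0$.*
- *If $\kappa_k(\cdot)$ is not constant, each reactant of $k$ satisfies $a_i\mathcal T_i\to0$ or has total variation mixing time $o(1/a)$.*

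(ii) *For a reaction of any order $r\ge2$, with $H$ the maximum of $H_i$ over its reactants,*
$$\delta^N(w_k)\le2\|\kappa_k\|_\infty\,a\int_0^\infty\big((1+H(t))^{r-1}-1\big)\,dt .$$

*Proof.* For (i), let $\mathcal B=\{i:a_i\mathcal T_i\to0\}$. Each $\tilde w_k$ is either constant or equal to $\kappa_k(\cdot)$ at the position of one remaining reactant. In both cases $\delta^N(\tilde w_k)\to0$.

For (ii), let $\rho_j$ be the density with respect to $\pi$ of the position of the $j$th reactant at time $t$. Then
$$\Big|\sum_d\pi(d)\kappa_k(d)\Big(\prod_j\rho_j(d)-1\Big)\Big|\le\|\kappa_k\|_\infty\sum_d\pi(d)\Big(\rho_r(d)\Big|\prod_{j<r}\rho_j(d)-1\Big|+|\rho_r(d)-1|\Big).$$
The right side is at most $2\|\kappa_k\|_\infty((1+H(t))^{r-1}-1)$. Integrate against $ae^{-at}dt$. ∎

For an irreducible symmetric random walk on a finite abelian group, let $\omega_j$ be the nonzero eigenvalues of $-Q$. Expansion in characters gives
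$$H(t)=\sum_je^{-\omega_jt},\qquad\mathcal T=\sum_j\omega_j^{-1}.$$
This $\mathcal T$ is the mean hitting time of a point from a uniform start [Aldous and Fill (2002)]. On the torus $\mathbb Z_L^n$ with jump rate $q$ per neighbour, $q\mathcal T$ has order $L^2$, $L^2\log L$ and $L^n$ for $n=1$, $n=2$ and $n\ge3$. The mixing time has order $L^2/q$ in every dimension.

**Example 3.6 (Michaelis–Menten kinetics on a growing torus).** Consider $E+S\rightleftharpoons ES\to E+P$ on $\mathbb Z_L^3$, with a fixed number $e$ of enzyme molecules and $O(N)$ substrate molecules. Let $\beta_k=1$ for all three reactions. Then $a=N$ but $a_S=1$. So the substrate is a background type as soon as $q_S\gg L^3$, however slowly this ratio grows compared with $N$.

If the rate constants do not depend on the compartment, no condition on the enzyme's movement is needed. Otherwise $q_E,q_{ES}\gg NL^2$ suffices. In both cases the limiting amount $s$ of substrate solves
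$$\dot s=-\frac{e\,\bar\kappa_1\bar\kappa_2\,s}{\bar\kappa_{-1}+\bar\kappa_2+\bar\kappa_1s}.$$

### 3.2. Sharpness of the mixing conditions

Fix $\alpha,\gamma\ge0$ and any sequence of irreducible symmetric walks on finite abelian groups with $D=D_N$ elements. Let $\lceil N^\alpha\rceil$ molecules of types $B$ and $B^*$ perform this walk. A catalyst at site 0 turns each $B$ at that site into $B^*$ at rate $N^\gamma D$. Each $B^*$ turns back at rate $N^\gamma$, and emits a molecule $P$ at rate $N^\gamma$. Take $\alpha_B=\alpha_{B^*}=\alpha$, $\alpha_P=\alpha+\gamma$ and $\beta_k=\alpha+\gamma$, and start without $P$. The turnover rate of $B$ is $N^\gamma$.

**Proposition 3.7 (The threshold is exact).** *For this network, the conclusion of Theorem 3.2 holds for all initial conditions with $S^N(0)$ convergent if and only if $N^\gamma\mathcal T\to0$.*

*Proof.* The amount of $P$ is dominated by a rescaled Poisson process. In any time interval, conversions $B\to B^*$ outnumber the reverse conversions by at most $\lceil N^\alpha\rceil$. These facts give Assumption 2.1(iii) and (2.4). Assumption 2.3 is immediate for the averaged two-state system. If $N^\gamma\mathcal T\to0$, then $B$ is a background type and Theorem 3.2 applies.

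Conversely, start each molecule in its stationary law, and let $y(d)$ be the probability of state $B^*$ given position $d$. With $c=N^\gamma$, stationarity reads
$$(c-Q)y=cD(1-y(0))1_{\{0\}} .$$
Thus $y=(1-y(0))(1+\varphi)$, where $\varphi=c(c-Q)^{-1}(D1_{\{0\}}-1)$ has mean zero and
$$\varphi(0)=\delta_N:=\sum_j\frac{c}{c+\omega_j}.$$
Evaluating at 0 gives $1-y(0)=1/(2+\delta_N)$, and this is also the mean of $y$. Hence
$$\mathbb E\,U_P^N(t)=\frac{\lceil N^\alpha\rceil}{N^\alpha}\cdot\frac{t}{2+\delta_N}.$$

In the averaged model, the slope of the mean amount of $P$ tends to $1/2$ as $t\to\infty$. By uniform integrability, convergence to that model along a subsequence forces $\delta_N\to0$ along it. Finally, $\delta_N<1/2$ implies $\omega_j>c$ for all $j$, and then $c\mathcal T\le2\delta_N$. ∎

For discrete single-scale systems, the condition on $\delta^N$ is exact for each individual network and every geometry.

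**Theorem 3.8 (Single-scale systems).** *Let $\alpha_i=\beta_k=0$, $h_k^N=1$, $\zeta_k\neq0$ and $\nu_k+\zeta_k\ge0$, and let the pairs $(\nu_k,\zeta_k)$ be distinct. Take $w_k$ symmetric in reactants of the same type. Let Assumption 2.1(i),(ii) hold, and suppose that the chain with rates $\lambda_k$ does not explode. The following are equivalent:*

(i) *$U^N$ converges to that chain for every sequence of initial configurations with constant totals.*

(ii) *$\delta^N(w_k)\to0$ for every $k$.*

*Proof.* Assume (ii). Multiply all rates by a continuous compactly supported function of $U^N$ which equals 1 on a ball, and apply Theorem 3.2. Letting the ball grow gives (i).

Assume (i). Start with exactly the reactants of $k$, at positions $z$. Let $r_\zeta(z)$ be the total rate of firings with net change $\zeta$, let $\bar r_\zeta$ be the limit of its stationary mean, and put $r=\sum_\zeta r_\zeta$ and $\bar r=\sum_\zeta\bar r_\zeta$. If $\sigma_1$ is the first firing time, then
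$$y_\zeta(z)=\mathbb E_z[e^{-\sigma_1};\text{ the first change is }\zeta]$$
satisfies
$$y_\zeta=\mathcal R(r_\zeta-ry_\zeta),\qquad\mathcal R=(1-Q_k)^{-1}.$$
By (i), $y_\zeta\to\bar r_\zeta/(1+\bar r)$ uniformly in $z$.

The sum $y=\sum_\zeta y_\zeta$ satisfies $y=\mathcal R(r(1-y))$, and $1-y\to1/(1+\bar r)$ uniformly. Since $\mathcal R$ is a Markov kernel, $\mathcal Rr\to\bar r$ uniformly. It follows that $\mathcal Rr_\zeta=y_\zeta+\mathcal R(ry_\zeta)\to\bar r_\zeta$ uniformly.

Now $r_{\zeta_k}$ is $(\prod_i\nu_{ik}!)\,w_k$ plus kernels of reactions of lower order, evaluated at sublists of $z$. Induction on the order gives (ii). ∎

### 3.3. Two-scale systems at the threshold

We now let the hitting time be comparable with the time scale of the fast reactions.

**Assumption 3.9 (Critical movement).**

(i) Type $i$ moves with generator $c_iQ^N$, where $c_i>0$ is fixed and $Q^N$ generates an irreducible symmetric walk on an abelian group with $D\ge2$ elements. Moreover,
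$$N\mathcal T\to\theta\in[0,\infty),\qquad N/\min_j\omega_j\to0 .$$

(ii) The reactions follow Remark 2.2(a), with order at most two and constants $\kappa_k>0$ independent of $d$ and $N$. All products appear in the compartment of the firing, which is uniform for reactions of order zero.

(iii) $\gamma^*=1$, and $\beta_k\le1$ for all $k$. The discrete part $p_k$ of the product complex $\nu_k+\zeta_k$ has at most two molecules.

(iv) Condition (2.4) holds.

On tori of dimension $n\ge2$ with $L\to\infty$, the second limit in (i) follows from the first.

Let $\mathcal K_1=\{k:\beta_k=1\}$. For a reactant complex $p$ consisting of two discrete molecules, of types $i$ and $j$, put
$$\theta_p=\frac{(1+1_{\{i=j\}})\,\theta}{c_i+c_j},\qquad\kappa_p=\sum_{k\in\mathcal K_1:\,\nu_k=p}\kappa_k .$$
If $\nu_k$ is such a pair $p$, define
$$\lambda_k^\circ=\frac{\lambda_k}{1+\theta_p\kappa_p},\qquad P(l,k)=\frac{\theta_p\kappa_k}{1+\theta_p\kappa_p}\,1_{\{l\in\mathcal K_1,\ p_l=p\}} .$$
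For all other $k$, put $\lambda_k^\circ=\lambda_k$ and $P(l,k)=0$.

The restriction of $P$ to $\mathcal K_1$ has row sums less than 1, and the rows of $P$ outside $\mathcal K_1$ vanish. Let $k_0,\dots,k_\ell$ be the Markov chain on $\mathcal K_1$ with this substochastic matrix, run until it is killed. Define
$$A_1^\theta f(u)=\sum_{k\in\mathcal K_1}\lambda_k^\circ(u)\,\mathbb E\big[f(u+\zeta_{k_0}^0+\dots+\zeta_{k_\ell}^0)-f(u)\,\big|\,k_0=k\big],$$
$$A_\gamma^\theta=\sum_k\lambda_k^\theta B_{\gamma,k}\quad(\gamma<1),\qquad\lambda^\theta=\lambda^\circ(I-P)^{-1}.$$

**Theorem 3.10 (The limit at the threshold).** *Let Assumptions 2.1 and 3.9 hold, and let Assumption 2.3 hold for the operators $A_\gamma^\theta$. Then $S^N$ converges weakly to the process (2.2) with $\bar\lambda_k(s)=\int\lambda_k^\theta\,d\mu_s$.*

**Remark 3.11 (Interpretation).** Two products of a fast reaction may react with each other before they separate, and $P$ describes this cascade. For example, the fast reactions $C\to A+B$ and $A+B\to C'$ generate the new reaction $C\to C'$, with constant $\kappa_1\theta_p\kappa_2/(1+\theta_p\kappa_2)$. The form of $\lambda^\circ$ is that of Collins and Kimball (1949). Such changes of the reaction scheme were derived on physical grounds by Gopich and Szabo (2013). The pair corrector used below is in the spirit of Hammond and Rezakhanlou (2007).

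*Proof of Theorem 3.10.* We verify (A) and (B) of Lemma 2.4. Call a firing a *$K$-firing* if $|U^N|\le K$ just after it.

*Step 1: a priori bounds.* Start from any configuration with $|U^N|\le K$. Along the free motion,
$$\mathbb E\int_0^{1/N}\Lambda_k\,dt\le C(1/N+\mathcal T)\le C/N .$$
By Jensen's inequality, there is no firing during the next time $1/N$ with probability at least some $q_K>0$. The expected number of $K$-firings in $[\sigma,\sigma+\varepsilon]$ is therefore at most $(N\varepsilon+1)/q_K$.

Cut this interval at the firings and at the times $\sigma+j/N$. Each piece that starts with $|U^N|\le K$ contributes at most $C/N$ in expectation. Thus
$$\mathbb E\int_\sigma^{\sigma+\varepsilon}\Lambda_k1_{\{|U^N|\le K\}}\,dt\le C(\varepsilon+1/N).$$
This is (A). Hence $\mathcal J_N$ is eventually bounded, and the expected number of firings in $[0,T]$ is $O(N)$.

Every continuous type is a background type, since $a_i=o(N)$ and $\mathcal T_i=O(1/N)$. By Lemma 2.7, $F_k=\lambda_km$ unless $\nu_k$ is a discrete pair.

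*Step 2: old molecules.* Put $\tau^2=2\mathcal T/(\min_ic_i^2\cdot\min_j\omega_j)$. Then $N\tau\to0$, and $e^{-x}\le2/x^2$ gives $H_i(\tau)\le1$ for all $i$.

Use (2.5) with $\sigma=t-\tau$. If $|U^N|\le K'$ on $[t-\tau,t]$, then $\mathbb E_ZR\le CN(\tau+\mathcal T)\le C$, and so $\mathbb E_Ze^{-R}\ge e^{-C}$. Condition on the past at $t-\tau$, on the paths of the other molecules up to $t$, and on $b$ being old. On this event,
$$\mathbb P(x_b(t)=d\mid\cdots)\le C/D\quad\text{for every }d .\tag{3.2}$$
Call $t$ *busy* if $t<\tau$ or if there was a firing in the preceding time $\tau$. The expected measure of the busy times in $[0,T]$ is $O(N\tau)=o(1)$.

*Step 3: bystanders.* For a discrete pair $p$, put $w_p=D1_{\{z_1=z_2\}}$ and $\varphi_p=N(N-Q_p)^{-1}(w_p-1)$, where $Q_p$ generates the free motion of the pair. As a function of the difference of the two positions,
$$\varphi_p(d)=\sum_{\chi\ne1}\frac{N\chi(d)}{N+(c_i+c_j)\omega_\chi},$$
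with $\chi$ ranging over the characters. Hence $\|\varphi_p\|_\infty=\varphi_p(0)\to\theta/(c_i+c_j)$. By Parseval's identity and Assumption 3.9(i), the mean square of $\varphi_p$ tends to zero. So $\rho=\max_p|\varphi_p|$ is bounded and its mean tends to zero.

The *bystanders* of a firing are the discrete molecules which are neither reactants nor products. The *crowding* of a firing at $d$ is
$$\sum_b\rho(x_b-d)+\sum_{b\ne b'}\rho(x_b-x_{b'}),$$
summed over bystanders. We claim that, for every $K$,
$$\mathbb E[\text{total crowding of the }K\text{-firings in }[0,T]]=o(N).\tag{3.3}$$

Count time 0 as a firing, and split the firings into *runs* at the gaps longer than $\tau$. Fix $K'>K$. Call a firing *irregular* in any of these cases:

1. It is the firing at time 0.
2. $|U^N|>K'$ just before or just after it.
3. It is not the first of its run, and it is not a reaction between two young discrete molecules.

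The expected number of firings of kind 2 is at most $N(\epsilon(K')+o(1))$, where $\epsilon(K')\to0$ as $K'\to\infty$ by Assumption 2.1(iii).

Suppose that the first irregular firing of a run is of kind 3 only. It then occurs at a busy time, with $|U^N|\le K'$ throughout the preceding time $\tau$. In this situation reactions of order at most one have rate $O(N)$. By (3.2), second-order reactions with an old reactant have conditional mean rate $O(N)$. Both therefore give $o(N)$ such firings. Second-order reactions with a young continuous reactant give $o(N)$ firings by (2.6).

Each $K$-firing ends its run with conditional probability at least $q_K$. So, from the first irregular firing onwards, a run contains on average at most $1/q_K$ $K$-firings. Their total expected crowding is at most $C_KN(\epsilon(K')+o(1))/q_K$, where $C_K$ does not depend on $K'$.

Consider now the firings of a run before its first irregular one. By induction and Assumption 3.9(iii), after each of them the only remaining discrete molecules touched by the run are the at most two discrete products of that firing. The next regular firing uses both. All bystanders of these firings are therefore old.

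The rate and the site of a firing not involving $b$ are determined by the other molecules. So (3.2) bounds the expected total crowding of these firings by $CN$ times the mean of $\rho$, which is $o(N)$. Letting $K'\to\infty$ proves (3.3).

*Step 4: the flux equations.* Let $g\in C_c^1$ and $\Phi=g(U^N)\langle\varphi_p\rangle$, which is bounded. Identity (2.3) gives
$$\mathbb E\Big[\Xi^N\!\int_{t_0}^{t_1}\!g(U^N)\langle w_p-1\rangle\,dt\Big]=\mathbb E\Big[\Xi^N\!\int_{t_0}^{t_1}\!\Phi\,dt\Big]+\frac1N\,\mathbb E\Big[\Xi^N\!\!\sum_{\text{firings in }(t_0,t_1]}\!\!\Delta\Phi\Big]+O(1/N).$$
The first term on the right tends to zero. Indeed, busy times are negligible, and (3.2) applies at all other times.

In $\Delta\Phi$, pairs containing a bystander are negligible by (3.3). What remains for a firing of reaction $l$ is
$$(1+1_{\{i=j\}})\,\varphi_p(0)\,\big(g(U^N_{\rm after})1_{\{p_l=p\}}-g(U^N_{\rm before})1_{\{\nu_l=p\}}\big).$$
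Only reactions in $\mathcal K_1$ survive the factor $1/N$.

Let $F_l^+$ be $F_l$ translated by $\zeta_l^0$. The measure $C_p=F_k/\kappa_k$ is the same for all $k$ with $\nu_k=p$, and we have shown that
$$C_p-M_km=-\theta_p\kappa_pC_p+\theta_p\sum_{l\in\mathcal K_1:\,p_l=p}F_l^+ .$$
Together with Step 1, this gives, for all $k$,
$$F_k=\lambda_k^\circ m+\sum_lP(l,k)F_l^+ .\tag{3.4}$$
In particular, $\lambda_k\in L^1(m)$.

The measures $F_l$ are finite and $P^n\to0$ geometrically. Iterating (3.4) therefore expresses $F_k$ as a sum over the cascades ending in $k$. For $\gamma=1$, the increments of $f$ telescope along each cascade, and we obtain $\int A_1^\theta f\,dm$. For $\gamma<1$, the function $B_{\gamma,k}f$ is invariant under translation by $\zeta_l^0$ for $l\in\mathcal K_1$, and we obtain $\int A_\gamma^\theta f\,dm$. This is (B). ∎

## 4. Discussion

*Features and limits of the results.*

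(a) *Geometry.* For fixed compartments, only the speed and the equilibrium of the movement matter. For growing systems, a short mixing time is not enough. On $\mathbb Z_L^3$, Proposition 3.7 with $\gamma=1$ requires $q\gg NL^3$, whereas mixing on the fast time scale needs only $q\gg NL^2$.

(b) *Nonlocal reactions.* Theorems 3.2 and 3.8 do not require the reactants to share a compartment. They apply equally to reactions at a distance and to rates depending on molecular conformations.

(c) *What is not proved.* For multi-scale systems, sharpness is shown by one network for each abundance, speed and symmetric walk on an abelian group. We do not claim that Assumption 3.1 is necessary for every individual multi-scale network. Theorem 3.10 does not cover $\theta=\infty$, heterogeneous rate constants, or more than two discrete products.

*Conclusions.* To reduce a spatial network, first average over every species whose time $\mathcal T_i$ is short compared with its own turnover time. Then evaluate $\delta^N$ for the remaining rates. If it tends to zero, compute the equilibria from the fastest scale to the slowest and apply Theorem 3.2. If discrete molecules need a time of order $1/N$ to meet, use the rewired network of Theorem 3.10, where its assumptions apply.

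## References

Aldous, D. (1978). Stopping times and tightness. *Ann. Probab.* **6**, 335–340.

Aldous, D. and Fill, J. A. (2002). *Reversible Markov Chains and Random Walks on Graphs.* Unfinished monograph.

Collins, F. C. and Kimball, G. E. (1949). Diffusion-controlled reaction rates. *J. Colloid Sci.* **4**, 425–437.

Debussche, A. and Huguet, B. (2026). Law of large numbers for stochastic multiscale spatial gene networks. arXiv:2603.29446.

Enger, T. and Pfaffelhuber, P. (2021). A unified framework for limit results in chemical reaction networks on multiple time-scales. arXiv:2111.15396.

Gopich, I. V. and Szabo, A. (2013). Diffusion modifies the connectivity of kinetic schemes for multisite binding and catalysis. *Proc. Natl. Acad. Sci. USA* **110**, 19784–19789.

Hammond, A. and Rezakhanlou, F. (2007). The kinetic limit of a system of coagulating Brownian particles. *Arch. Ration. Mech. Anal.* **185**, 1–67.

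Hellander, S., Hellander, A. and Petzold, L. (2012). On the reaction diffusion master equation in the microscopic limit. arXiv:1112.1741.

Kang, H.-W. and Kurtz, T. G. (2013). Separation of time-scales and model reduction for stochastic reaction networks. *Ann. Appl. Probab.* **23**, 529–583.

Kurtz, T. G. (1992). Averaging for martingale problems and stochastic approximation. In *Applied Stochastic Analysis*, Lecture Notes in Control and Inform. Sci. **177**, 186–209. Springer.

Oliveira, R. I. (2013). Mean field conditions for coalescing random walks. *Ann. Probab.* **41**, 3420–3461.

Pfaffelhuber, P. and Popovic, L. (2015). Scaling limits of spatial compartment models for chemical reaction networks. *Ann. Appl. Probab.* **25**, 3162–3208.

Popovic, L. and Véber, A. (2023). A spatial measure-valued model for chemical reaction networks in heterogeneous systems. *Ann. Appl. Probab.* **33**, 3706–3754.

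Smith, S. and Grima, R. (2016). The breakdown of the reaction-diffusion master equation with non-elementary rates. arXiv:1601.03064.
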